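# Approximate optimality at every load in dynamic matching models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Units of demand and supply arrive at random at the nodes of a bipartite graph, and wait at a linear cost until a controller matches them. We construct, in randomized polynomial time, a policy whose average cost is approximately optimal for every graph and every stabilizable arrival law. Let $\ell$ be the number of classes and $C$ the ratio of the largest to the smallest holding cost. The policy loses a factor $O(\log^2\ell\,\log 2C)$, plus a regret that does not depend on the arrival law. No heavy-traffic limit is taken, and the number of bottlenecks is arbitrary.

The bound holds even against a controller who knows all future arrivals. For that benchmark the dependence on $C$ is optimal, and the regret term cannot be removed. The proof identifies the optimal cost, to the same accuracy, with a packing of one-dimensional workload relaxations. The policy applies a threshold rule to each workload in a mixture of nested families.

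## 1 Introduction

In the dynamic bipartite matching model, one unit of demand and one unit of supply arrive in each time slot. A graph specifies which classes are compatible, and unmatched units wait in queues. The controller seeks to minimize the long-run average holding cost. Organ allocation and public housing are standard examples.

Stability of this model is well understood. A Hall-type condition is necessary and sufficient, and Match the Longest is stable whenever it holds [7]. The same is true of first come first served when demand and supply are independent [1]. Much less is known about cost.

Bušić and Meyn [8] treat families of models in which exactly one Hall inequality becomes tight. They reduce the problem to a one-dimensional workload relaxation, which is solved by a threshold rule as in Clark and Scarf [11]. From this they obtain a policy with bounded regret. The constant depends on the graph and on the slack in all the other inequalities. They also suggest that the inventory structure should remain useful when their assumptions fail.

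This paper shows that it does, for every instance of the model. Let $\eta^*$ be the optimal average cost, and let $\eta^\circ\le\eta^*$ be the optimal cost when all future arrivals are known. Theorem 2.2 gives a policy whose cost $\eta$ satisfies

$$
\eta^\circ\le\eta^*\le\eta\le K\,(\log^2\ell)\,(\log 2C)\,\bigl(\eta^\circ+\ell\,c_{\max}\bigr). \tag{1}
$$

Here $K$ is an absolute constant and $c_{\max}$ is the largest holding cost. The policy is computed in time polynomial in the bit length of the data, so the dependence on the distance $\delta$ to instability is through $\log(1/\delta)$.

The result rests on a relation of max-flow min-cut type. Any set $S$ of classes has a workload, namely its waiting demand minus its waiting supply. Arrivals perturb this workload with some variance $\sigma^2(S)$. Only matches that cross the boundary of $S$ can correct it. If these occur at rate $f(S)$, then the number of units waiting in $S$ must be of order at least $\sigma^2(S)/f(S)$. Adding such bounds, without counting any holding cost twice, gives

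$$
\Psi=\min_f\ \max_a\ \sum_S a_S\,\frac{\sigma^2(S)}{f(S)}. \tag{2}
$$

The minimum is over feasible matching rates, and the maximum is over weights $a_S\ge0$ with $\sum_{S\ni v}a_S\le c_v$ for each class $v$. We show that $\Psi$ determines both $\eta^*$ and $\eta^\circ$ to the accuracy of (1). Up to logarithms, one-dimensional relaxations therefore account for all the congestion in the network, however many bottlenecks interact.

The policy mirrors this bound. It selects nested families of sets and steers each workload toward its own threshold at a limited speed. The speed limits are chosen so that the corrections can be superposed without ever requiring a negative number of matches.

To our knowledge, (1) is the first guarantee of this kind that holds for all graphs and all loads. It does not contain the theorem of [8], which has multiplicative factor one in its own regime.

Optimal policies are known for the N-shaped graph, with partial results for some other graphs [9]. Gurvich and Ward [15] prove asymptotic optimality over a finite horizon for a different class of networks. Ata and Xu [5] solve a Brownian approximation numerically for large graphs and assess the resulting policies by simulation. Work on reward maximization [14, 17, 20, 22] controls the queues, but does not compare them with the optimal holding cost of the given instance. Constant-factor guarantees exist in models where waiting units abandon [2, 3].

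Several ingredients are borrowed.

- The passage from random tree metrics [12] to mixtures of trees with low congestion is due to Räcke [21]. We adapt it so that inventory is held in cheap classes and the matching rates are optimized at the same time.
- Hierarchical decompositions have been used for balanced allocation on regular graphs [6], for spatial matching [16], and for adversarial matching with delays in a metric space [4].
- Following a virtual system through a backlog of incomplete matches is an idea of Nazari and Stolyar [20].
- The use of the ellipsoid method with an approximate oracle follows [10, 13].

Section 2 describes the model and states the results. Section 3 defines the policy and divides the proof into three steps, which are carried out in the Appendix. Section 4 lists open questions.

## 2 Bipartite matching model

The matching graph $G=(V,E)$ is connected and bipartite. Its $\ell\ge2$ vertices are the demand classes $\mathcal D$ and the supply classes $\mathcal S$. We write $M$ for the vertex-edge incidence matrix and $\mathbf 1^v$ for the unit vector of class $v$. Put $\chi_v=1$ on $\mathcal D$ and $\chi_v=-1$ on $\mathcal S$. A vector $x\in\mathbb R^V$ is *balanced* if $\chi\cdot x=0$. For a non-negative vector, $|x|$ is the sum of its entries, and $x^-$ denotes the negative part of any vector. The symbol $\log$ means $\log_2$.

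### 2.1 Control model

The arrivals $A(1),A(2),\dots$ are i.i.d. Each has the form $\mathbf 1^i+\mathbf 1^j$ with $i\in\mathcal D$ and $j\in\mathcal S$, and the joint law of $(i,j)$ is arbitrary. The mean $\alpha=\mathsf E[A(t)]$ has positive entries. The queues evolve as

$$
Q(t)=Q(t-1)+A(t)-MU(t),\qquad Q(0)=0, \tag{3}
$$

where $U(t)\in\mathbb Z_+^E$ lists the matches made in slot $t$, subject to $Q(t)\ge0$. Given costs $c_v>0$, the average cost is

$$
\eta=\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\mathsf E[c\cdot Q(t)].
$$

In [8] the cost is charged before matching, which adds the constant $c\cdot\alpha$. That paper also caps the number of matches per slot for technical reasons, and we do not.

A policy is *causal* if $U(t)$ depends only on $A(1),\dots,A(t)$ and on independent randomization. A *clairvoyant* policy may depend on the entire arrival sequence. The infima of $\eta$ over these two classes are $\eta^*$ and $\eta^\circ$.

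Since $Q(t)$ is balanced, adding a multiple of $\chi$ to $c$ changes no cost. We use this freedom to assume that

$$
\min_{i\in\mathcal D}c_i=\min_{j\in\mathcal S}c_j=:c_{\min}. \tag{4}
$$

The normalization increases $c_{\max}$ and $C=c_{\max}/c_{\min}$ by a factor of at most $3/2$. Put $\Lambda=1+\lceil\ln C\rceil$.

### 2.2 Stabilizability

The feasible matching rates form the polytope

$$
\mathcal F=\{f\in\mathbb R_+^E: Mf=\alpha\}.
$$

Every $f\in\mathcal F$ has $|f|=1$. We assume the stabilizability condition NCond of [7]: each non-empty proper subset of $\mathcal D$, or of $\mathcal S$, has a strictly smaller arrival rate than its set of neighbors. We use it only through the consequence that $\mathcal F$ contains a strictly positive vector [7, Lemma 3.2].

### 2.3 Workload

A *cut* is a non-empty proper subset $S\subset V$. Let $\partial S$ be the set of edges with exactly one end in $S$, and define

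$$
\xi^S=\sum_{v\in S}\chi_v\mathbf 1^v,\qquad \sigma^2(S)=\operatorname{Var}\bigl(\xi^S\cdot A(t)\bigr),\qquad f(S)=\sum_{e\in\partial S}f_e .
$$

The workload of $S$ is $\xi^S\cdot Q(t)$. A match on an edge of $\partial S$ changes it by $\pm1$, and other matches leave it unchanged. The noise $\xi^S\cdot(A(t)-\alpha)$ is bounded by $2$ in absolute value, and $\sigma^2(S)\le1$.

If $S$ consists of a set of demand classes and all their neighbors, then $\xi^S$ is a workload vector in the sense of [8, 19]. In that case $f(S)$ is the slack $\delta$ in the corresponding Hall inequality, for every $f\in\mathcal F$. For other cuts, $f(S)$ may depend on the matching rates.

Define

$$
\Psi(f)=\max\Bigl\{\sum_S a_S\frac{\sigma^2(S)}{f(S)}\ :\ a\ge0,\ \ \sum_{S\ni v}a_S\le c_v\ \text{ for all }v\Bigr\},\qquad \Psi=\min_{f\in\mathcal F}\Psi(f).
$$

We take $0/0=0$, and $\Psi(f)=\infty$ if $f(S)=0<\sigma^2(S)$ for some cut. The minimum is attained because $\Psi(\cdot)$ is lower semicontinuous and $\mathcal F$ is compact.

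### 2.4 Workload trees and network flows

A *workload tree* consists of the following data.

1. A rooted tree on the vertex set $V$, whose edges need not belong to $G$. The parent $\pi(v)$ of each non-root $v$ satisfies $c_{\pi(v)}\le2c_v$.
2. For each non-root $v$, a simple path $P_v$ in $G$ from $v$ to $\pi(v)$, and a *speed* $\kappa_v>0$.

Let $S_v$ consist of $v$ and its descendants. These sets form a nested family of $\ell-1$ cuts. Put

$$
b_v=\chi_v\mathbf 1^v-\chi_{\pi(v)}\mathbf 1^{\pi(v)} .
$$

Let $g_v\in\mathbb R^E$ equal $1$ on edges that $P_v$ traverses from demand to supply, $-1$ on the other edges of $P_v$, and $0$ elsewhere.

**Lemma 2.1.** *We have $Mg_v=b_v$. Every balanced vector satisfies $x=\sum_v(\xi^{S_v}\cdot x)\,b_v$, where the sum is over non-root vertices.*

*Proof.* A step of $P_v$ from $u$ to $u'$ contributes $\chi_u\mathbf 1^u-\chi_{u'}\mathbf 1^{u'}$ to $Mg_v$, and these terms telescope. Next, $\xi^{S_u}\cdot b_v$ equals $1$ if $u=v$ and $0$ otherwise. The $\ell-1$ balanced vectors $b_v$ are therefore a basis of the balanced subspace, with the stated coordinates. ∎

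The *cost* and the *edge loads* of a workload tree $T$ are

$$
J(T)=\sum_v c_v\frac{\sigma^2(S_v)}{\kappa_v},\qquad L_e(T)=\sum_{v:\,e\in P_v}\kappa_v .
$$

A *design* is a vector $f\in\mathcal F$ together with a finitely supported probability distribution $\lambda$ on workload trees, such that

$$
\sum_T\lambda_T L_e(T)\le f_e\qquad\text{for all } e\in E. \tag{5}
$$

Its cost is $J=\sum_T\lambda_TJ(T)$. Section 3 associates a causal *nested threshold policy* with each design.

### 2.5 Approximate optimality

**Theorem 2.2 (Approximate optimality at every load).** *There is an absolute constant $K$ with the following property. For every model satisfying NCond, some nested threshold policy has an average cost $\eta$ with*

$$
\frac{\Psi-16|c|}{86}\ \le\ \eta^\circ\ \le\ \eta^*\ \le\ \eta\ \le\ K\Lambda\bigl(\Psi\log^2\ell+\ell\,c_{\max}\bigr). \tag{6}
$$

*In particular (1) holds, with a larger absolute constant.*

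*For rational data, a randomized algorithm finds such a policy with probability at least $1-\varepsilon$, in time polynomial in the input length and $\log(1/\varepsilon)$. The policy uses polynomially many arithmetic operations per slot.*

As an illustration, let $G$ be a cycle with $n$ classes on each side, with unit costs and $\alpha_v=1/n$. Of order $\ell^2$ Hall inequalities then have slack $1/n$. Taking $f_e=1/(2n)$ gives $f(S)\ge1/n$ for every cut, while $\sigma^2(S)\le|S|/n$. Hence $\Psi\le\ell$, and the mean queue is $O(\log^2\ell)$ per class, whatever the dependence between demand and supply.

Neither the factor $\log 2C$ nor the additive term in (1) can be dispensed with.

**Proposition 2.3.** *Consider models with $\ell=4$, $c_{\min}=1$ and $c_{\max}=C$.*

*(i) For each $C\ge e^{10}$ there is a family of such models along which $\liminf\ \eta^*/(\eta^\circ+\ell c_{\max})\ge\frac1{10}\ln C$.*

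*(ii) For each $C\ge4$ there is such a model with $\eta^*\ge C\eta^\circ/8$.*

The theorem extends to non-bipartite graphs, which arise in paired kidney exchange, and to models with matching rewards.

**Corollary 2.4.**

*(i) Let $G$ be connected and non-bipartite, with a single arrival per slot drawn from a law $\alpha$, as in [18]. Suppose that $Mf=\alpha$ has a strictly positive solution. Then a causal policy satisfying (1) can be found in randomized polynomial time.*

*(ii) In the bipartite model, let a match on $e$ earn $w_e$. Call a policy admissible if $\liminf_N N^{-1}\sum_{t\le N}\mathsf E[w\cdot U(t)]\ge R$. Suppose that $\mathcal F_R=\{f\in\mathcal F:w\cdot f\ge R\}$ contains a strictly positive vector. Then Theorem 2.2 holds with all policies restricted to be admissible, and with $\mathcal F_R$ in place of $\mathcal F$.*

Both results are proved in Appendix D.

## 3 Construction of the nested threshold policy

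Fix a design. A *component* $a=(T,v)$ is a tree in the support of $\lambda$ together with a non-root vertex. We write $\lambda_a=\lambda_T$ and $c_a=c_v$, and we write $S_a,\kappa_a,b_a,g_a$ for the corresponding data of $T$. By Lemma 2.1,

$$
x=\sum_a\lambda_a(\xi^{S_a}\cdot x)\,b_a\qquad\text{for balanced }x. \tag{7}
$$

**Thresholds.** Put

$$
m_a=2+\frac{\sigma^2(S_a)}{\kappa_a},\qquad \bar m_u=\sum_a\lambda_am_a\,|b_{a,u}|\quad(u\in V).
$$

The safety stock $\tau\in\mathbb R_+^V$ is $\Lambda\bar m$, increased at a single class of cost $c_{\min}$ so as to be balanced. This is possible by (4). The threshold of component $a$ is $\theta_a=\xi^{S_a}\cdot\tau$.

**Virtual workloads.** Each component maintains a scalar $W_a$, with $W_a(0)=0$ and

$$
W_a(t)=W_a(t-1)+\Delta_a(t)+I_a(t),\qquad \Delta_a(t)=\xi^{S_a}\cdot(A(t)-\alpha).
$$

The correction $I_a(t)$ is the point of $[-\kappa_a,\kappa_a]$ that brings $W_a(t)$ closest to $\theta_a$. The planned matches and planned queues are

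$$
\widehat U(t)=f-\sum_a\lambda_aI_a(t)\,g_a,\qquad \widehat Q(t)=\sum_a\lambda_aW_a(t)\,b_a .
$$

Condition (5) gives $\widehat U(t)\ge0$. From (7), $Mf=\alpha$ and $Mg_a=b_a$ we obtain

$$
\widehat Q(t)=\widehat Q(t-1)+A(t)-M\widehat U(t),\qquad\widehat Q(0)=0. \tag{8}
$$

The plan thus obeys the dynamics (3), but it is fractional and $\widehat Q(t)$ may have negative entries.

**Execution.** The controller keeps a backlog $B\in\mathbb R_+^E$, initially zero. In slot $t$ it does the following.

1. Add $A(t)$ to $Q$ and $\widehat U(t)$ to $B$.
2. Replace $B$ by an extreme point of the polytope $\{B'\ge0:MB'=MB\}$.
3. For each edge $e=\{i,j\}$ in turn, make $\min\{\lfloor B_e\rfloor,Q_i,Q_j\}$ matches on $e$, and subtract this number from $B_e$, $Q_i$ and $Q_j$.

This defines a causal policy. The extreme point can be found by cancelling cycles in the support of $B$. The work per slot is therefore polynomial in $\ell$ and the number of trees.

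*Proof of Theorem 2.2.*

**Step 1.** The first inequality in (6) comes from applying a one-dimensional bound to all cuts at once, using the mean matching rates of the policy under consideration.

**Lemma 3.1.** *Every clairvoyant policy has average cost at least $(\Psi-16|c|)/86$.*

**Step 2.** Next we bound the cost of the policy just defined. The real queues stay close to the plan unless the plan is short of stock.

**Lemma 3.2.** *Let $G$ be any graph, and let $\widehat U(t)\ge0$ and $\widehat Q(t)$ satisfy (8). At the end of each slot the execution rule gives*

$$
|B(t)|\le\ell+|\widehat Q(t)^-|,\qquad c\cdot Q(t)\le c\cdot\widehat Q(t)+2c_{\max}\bigl(\ell+|\widehat Q(t)^-|\bigr).
$$

Each virtual workload has exponential tails around its threshold, so the safety stock makes shortages rare. This leads to the following bound.

**Lemma 3.3.** *The nested threshold policy of a design with cost $J$ satisfies*

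$$
\eta\le18\Lambda\,(J+2|c|)+2\ell\,c_{\max}.
$$

**Step 3.** It remains to find a design whose cost is comparable with the lower bound.

**Lemma 3.4.** *There is an absolute constant $K_1$ such that some design has $J\le K_1(\Psi\log^2\ell+|c|)$. For rational data, one can be found with probability at least $1-\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.*

One logarithm in Lemma 3.4 is the price of sharing the edges of $G$ among all the cuts. The other counts the cuts of a tree that charge the same class.

Lemmas 3.3 and 3.4, together with $|c|\le\ell c_{\max}$, give the last inequality in (6). Substituting $\Psi\le86\eta^\circ+16|c|$ gives (1). ∎

## 4 Conclusions

The one-dimensional inventory model that governs a single bottleneck also governs an arbitrary matching network, up to logarithmic factors and a bounded regret. To this accuracy the optimal cost is given by (2), it is attained by superposed threshold rules, and knowledge of the future does not reduce it.

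We have not shown that any dependence on $\ell$ is necessary in the multiplicative factor. The analysis adds the fluctuations of nested workloads in absolute value, and so ignores cancellation between time scales. Whether a constant factor is attainable for unit costs is open. So is the extension to matches that involve three or more classes, where workload vectors no longer correspond to cuts.

# Appendix

## A Step 1: The workload bound

*Proof of Lemma 3.1.* Fix a clairvoyant policy with finite cost $\eta$. Then $\liminf_N\mathsf E|Q(N)|<\infty$. Also $\sum_{t\le N}|U(t)|\le N$. We may therefore choose a sequence of values $N\to\infty$ along which $\mathsf E[Q(N)]/N\to0$ and

$$
\frac1N\sum_{t\le N}\mathsf E[Q(t)]\to q,\qquad \frac1N\sum_{t\le N}\mathsf E[U(t)]\to f .
$$

The limits satisfy $c\cdot q\le\eta$ and, by (3), $f\in\mathcal F$.

Fix a cut $S$, and abbreviate $\sigma=\sigma(S)$. Put

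$$
W(t)=\xi^S\cdot Q(t),\qquad \Delta(t)=\xi^S\cdot(A(t)-\alpha),\qquad q(S)=\sum_{v\in S}q_v .
$$

We have $|W(t)|\le\sum_{v\in S}Q_v(t)$ and $|\xi^S\cdot\alpha|=|\xi^S\cdot Mf|\le f(S)$. For each $n\ge1$, the recursion (3) gives, on every sample path,

$$
\Bigl|\sum_{s=t+1}^{t+n}\Delta(s)\Bigr|\le|W(t)|+|W(t+n)|+nf(S)+\sum_{s=t+1}^{t+n}\ \sum_{e\in\partial S}U_e(s).
$$

Take expectations, average over $0\le t\le N-n$, and let $N\to\infty$ along the chosen sequence. With $Z_n=\Delta(1)+\dots+\Delta(n)$, the result is

$$
\mathsf E|Z_n|\le2q(S)+2nf(S). \tag{9}
$$

Causality has not been used.

Suppose that $n\sigma^2\ge4$. Since $|\Delta|\le2$,

$$
\mathsf E[Z_n^4]\le4n\sigma^2+3n^2\sigma^4\le4n^2\sigma^4 .
$$

Hölder's inequality then gives $\mathsf E|Z_n|\ge(\mathsf E Z_n^2)^{3/2}(\mathsf EZ_n^4)^{-1/2}\ge\sigma\sqrt n/2$. By (9),

$$
q(S)\ge\tfrac14\sigma\sqrt n-nf(S)\qquad\text{whenever }n\sigma^2\ge4. \tag{10}
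$$

If $\sigma>0$, letting $n\to\infty$ shows that $f(S)>0$. So $r=\sigma^2/f(S)$ is finite.

Suppose that $r\ge16$, and put $x=r^2/(64\sigma^2)$. Then $x\ge4/\sigma^2\ge4$, so $n=\lceil x\rceil$ is allowed in (10) and $n\le5x/4$. This yields

$$
q(S)\ge\frac r{32}-\frac{5r}{256}=\frac{3r}{256}.
$$

In all cases, therefore, $\sigma^2(S)/f(S)\le86\,q(S)+16$.

Let $a$ be feasible in the definition of $\Psi(f)$. Then $\sum_Sa_Sq(S)\le c\cdot q\le\eta$, and $\sum_Sa_S\le\sum_Sa_S|S|\le|c|$. Hence $\Psi\le\Psi(f)\le86\eta+16|c|$. ∎

## B Step 2: Cost of the policy

### B.1 Following the plan

*Proof of Lemma 3.2.* All three operations of the execution rule are consistent with the identity

$$
Q=\widehat Q+MB ,
$$

which holds initially. An extreme point of $\{B'\ge0:MB'=MB\}$ has at most $\ell$ non-zero entries, and the third operation creates no new ones.

Queues only decrease during the third operation. At its end, each edge therefore has $B_e<1$ or an endpoint $u$ with $Q_u=0$. At such an endpoint, $\sum_{e\ni u}B_e=-\widehat Q_u$. It follows that

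$$
|B|\le\ell+\sum_{u:\,Q_u=0}\ \sum_{e\ni u}B_e\le\ell+|\widehat Q^-| .
$$

Finally, $c\cdot MB\le2c_{\max}|B|$. ∎

### B.2 Tails of the virtual workloads

Put $Y_a(t)=W_a(t)-\theta_a$.

**Lemma B.1.** *For each component $a$ and each $z\ge0$,*

$$
\limsup_{t\to\infty}\ \mathsf E\bigl[(|Y_a(t)|-zm_a)^+\bigr]\le2m_ae^{-z}.
$$

*Proof.* We omit the index $a$. By the definition of the correction,

$$
Y(t)^+=(Y(t-1)+\Delta(t)-\kappa)^+\le(Y(t-1)^++\Delta(t)-\kappa)^+ .
$$

Iterating gives $Y(t)^+\le\max\{Z(t),Z'(t)\}$, where

$$
Z(t)=\max_{0\le n<t}\ \sum_{s=t-n+1}^t(\Delta(s)-\kappa),\qquad Z'(t)=|\theta|+\sum_{s=1}^t(\Delta(s)-\kappa).
$$

We have $|\Delta|/m\le1$ and $\sigma^2/m<\kappa$. Since $e^x\le1+x+x^2$ on $[-1,1]$,

$$
\varphi:=\mathsf E\,e^{(\Delta-\kappa)/m}\le\exp\bigl(\sigma^2/m^2-\kappa/m\bigr)<1 .
$$

The maximal inequality for non-negative supermartingales, applied to the increments in reverse order, gives $\mathsf P\{Z(t)>y\}\le e^{-y/m}$. Thus $\mathsf E[(Z(t)-zm)^+]\le me^{-z}$. Moreover $\mathsf E[Z'(t)^+]\le me^{|\theta|/m}\varphi^t\to0$. The same argument applies to $-Y$, and we add the two bounds. ∎

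### B.3 Proof of Lemma 3.3

Put $\mu=c\cdot\bar m$. The condition $c_{\pi(v)}\le2c_v$ and the bound $\sum_a\lambda_ac_a\le|c|$ give

$$
\mu\le3\sum_a\lambda_ac_am_a\le3(J+2|c|). \tag{11}
$$

The stock added to balance $\tau$ is at most $\Lambda|\bar m|$, and it is held at cost $c_{\min}$. Hence $c\cdot\tau\le2\Lambda\mu$.

Applying (7) to $\tau$ shows that

$$
\widehat Q(t)=\tau+\sum_a\lambda_aY_a(t)\,b_a .
$$

Lemma B.1 with $z=0$ now gives

$$
\limsup_{t\to\infty}\mathsf E[c\cdot\widehat Q(t)]\le2\Lambda\mu+2\mu .
$$

Since $\tau_u\ge\Lambda\bar m_u$, the shortage in class $u$ satisfies

$$
\widehat Q_u(t)^-\le\sum_a\lambda_a|b_{a,u}|\,\bigl(|Y_a(t)|-\Lambda m_a\bigr)^+ .
$$

Apply Lemma B.1 with $z=\Lambda$, and use $e^{-\Lambda}\le1/(eC)$ and $|\bar m|\le\mu/c_{\min}$. This gives

$$
\limsup_{t\to\infty}\ 2c_{\max}\,\mathsf E|\widehat Q(t)^-|\le4c_{\max}e^{-\Lambda}|\bar m|\le2\mu .
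$$

By Lemma 3.2, $\eta\le(2\Lambda+4)\mu+2\ell c_{\max}\le6\Lambda\mu+2\ell c_{\max}$. The claim follows from (11). ∎

## C Step 3: Construction of the design

### C.1 One tree for given edge prices

We use the following theorem of Fakcharoenphol, Rao and Talwar [12]. There is an absolute constant $K_0\ge1$ such that, for any metric $\operatorname{dist}$ on $\ell\ge2$ points, one can sample in polynomial time an ultrametric $\rho\ge\operatorname{dist}$ with

$$
\mathsf E[\rho(u,v)]\le K_0(\log\ell)\operatorname{dist}(u,v)\qquad\text{for all }u,v .
$$

Put $H=2(2+\log\ell)$. For edge lengths $d$ and a path $P$, let $d(P)=\sum_{e\in P}d_e$.

**Lemma C.1.** *Given lengths $d_e>0$, one can sample in polynomial time a rooted tree on $V$ and simple paths $P_v$ from $v$ to $\pi(v)$ such that:*

*(a) $c_{\pi(v)}\le2c_v$ for every non-root $v$;*

*(b) $\sum_{v:\,u\in S_v}c_v\le Hc_u$ for every $u$, where the sum is over non-root $v$;*

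*(c) $\mathsf E\bigl[\sum_vf(S_v)\,d(P_v)\bigr]\le8K_0(\log\ell)\,d\cdot f$ for every $f\in\mathbb R_+^E$.*

*Proof.* Sample $\rho$ for the shortest-path metric defined by $d$. For $k\in\mathbb Z$, let $\mathcal P_k$ be the partition of $V$ into the classes of the equivalence relation $\rho\le2^k$. These partitions are nested, and at most $\ell$ of them are distinct. Round each cost up to a power of two, so that $c_v\le\tilde c_v<2c_v$.

We give each block a leader, working upward from the singletons. To find the leader of a block of $\mathcal P_k$, consider its sub-blocks in $\mathcal P_{k-1}$ whose leaders have the smallest $\tilde c$. Choose one of the largest cardinality among these, and take its leader.

The root is the leader of $V$. For any other $v$, let $k_v$ be the first level at which $v$ does not lead its block. Let $\pi(v)$ be the leader of that block, and let $P_v$ be a shortest path from $v$ to $\pi(v)$. Then $d(P_v)\le2^{k_v}$.

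By induction on $k$, every member of a block is its leader or a descendant of its leader. A vertex acquires children only from blocks that it leads. Consequently $S_v$ is the block of $v$ in $\mathcal P_{k_v-1}$.

By construction $\tilde c_{\pi(v)}\le\tilde c_v$, which proves (a). If equality holds, the sub-block that supplied $\pi(v)$ is at least as large as $S_v$, so $|S_{\pi(v)}|\ge2|S_v|$. On the path from $u$ to the root, the rounded cost therefore stays constant in at most $\log\ell$ steps. In every other step it is at least halved. The sum of $\tilde c$ along this path is at most $(2+\log\ell)\tilde c_u$, which proves (b).

For (c), fix an edge $e=\{i,j\}$ and let $k(e)$ be the least $k$ with $\rho(i,j)\le2^k$. If $e\in\partial S_v$, then $i$ and $j$ lie in different blocks of $\mathcal P_{k_v-1}$, so $k_v\le k(e)$. For each value of $k_v$ there are at most two such vertices $v$. Hence

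$$
\sum_{v:\,e\in\partial S_v}d(P_v)\le2\sum_{k\le k(e)}2^k=4\cdot2^{k(e)}\le8\rho(i,j).
$$

Multiply by $f_e$, sum over $e$, and take expectations, using $\operatorname{dist}(i,j)\le d_e$. ∎

The tree in Lemma C.1 does not depend on $f$. This allows us to optimize the matching rates without computing $\Psi$.

Let $\epsilon_0=\max_{f\in\mathcal F}\min_ef_e>0$, attained at $f^0$. This is the value of a linear program, so it has polynomial bit length. Let $f^*$ be the average of $f^0$ and a minimizer of $\Psi(\cdot)$. Since $G$ is connected,

$$
\Psi(f^*)\le2\Psi,\qquad \epsilon_0/2\le f^*(S)\le1\quad\text{for every cut }S.
$$

Put

$$
\beta=16K_0\log\ell,\qquad \Gamma=4\beta H\Psi+|c| .
$$

From now on, speeds are restricted to the set $\mathcal K$ of powers of two in $[\epsilon_0/(4\beta),1]$. There are then finitely many workload trees, and $J(T)$ and $L(T)$ have polynomial bit length.

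**Lemma C.2.** *Given $d\in\mathbb R_+^E$, one can sample in polynomial time a workload tree $T$ such that, with probability at least $1/2$,*

$$
J(T)+d\cdot L(T)\le\Gamma+d\cdot f^* .
$$

*Proof.* Apply Lemma C.1 to the lengths $d'_e=d_e+|c|$. Choose each $\kappa_v\in\mathcal K$ to minimize

$$
c_v\sigma^2(S_v)/\kappa_v+\kappa_v\,d(P_v).
$$

This minimizes $J(T)+d\cdot L(T)$ over the speeds. It thus suffices to prove the bound for one particular choice, and we take $\kappa_v\in\mathcal K$ with

$$
\frac{f^*(S_v)}{2\beta}<\kappa_v\le\frac{f^*(S_v)}{\beta}.
$$

By (b), the weights $a_{S_v}=c_v/H$ are feasible in the definition of $\Psi(f^*)$. Therefore

$$
J(T)\le2\beta\sum_vc_v\frac{\sigma^2(S_v)}{f^*(S_v)}\le2\beta H\,\Psi(f^*)\le4\beta H\Psi .
$$

By (c), $\mathsf E[d'\cdot L(T)]\le\frac12\,d'\cdot f^*$. Markov's inequality shows that, with probability at least $1/2$,

$$
d\cdot L(T)\le d'\cdot L(T)\le d'\cdot f^*=d\cdot f^*+|c| . \qquad ∎
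$$

### C.2 Proof of Lemma 3.4

For a number $\gamma$, consider the following system in $d\in\mathbb R^E$:

$$
d\ge0,\qquad J(T)+d\cdot(L(T)-f)\ge\gamma\quad\text{for all trees }T\text{ and all vertices }f\text{ of }\mathcal F. \tag{12}
$$

Suppose that the inequalities arising from some collection $\mathcal T$ of trees already make (12) infeasible. Linear programming duality gives

$$
\min\Bigl\{\sum_{T\in\mathcal T}\lambda_TJ(T):(f,\lambda)\text{ is a design supported on }\mathcal T\Bigr\}
=\sup_{d\ge0}\ \min_{T\in\mathcal T,\,f\in\mathcal F}\bigl\{J(T)+d\cdot(L(T)-f)\bigr\}\le\gamma . \tag{13}
$$

Lemma C.2 shows that (12) is infeasible when $\gamma>\Gamma$. So a design with $J\le2\Gamma$ exists, and $2\Gamma\le K_1(\Psi\log^2\ell+|c|)$ for an absolute constant $K_1$.

For the algorithm we use the following property of the ellipsoid method [13, Sections 6.4 and 6.5]. Suppose that every inequality of a linear system has polynomial bit length. The method queries polynomially many points of polynomial bit length. If each query is answered with a violated inequality of the system, then the answers alone form an infeasible system.

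We answer a query $d$ for (12) as follows. If $d$ has a negative entry, return that sign constraint. Otherwise compute a vertex $f$ of $\mathcal F$ that maximizes $d\cdot f$, so that $d\cdot f\ge d\cdot f^*$. Then sample $n$ independent trees from Lemma C.2, and return a violated inequality if one of them provides it. When $\gamma>\Gamma$, this fails with probability at most $2^{-n}$.

Start with $\gamma=|c|$. Whenever a query cannot be answered, double $\gamma$ and restart. Since $\Psi\le\Psi(f^0)\le|c|/\epsilon_0$, polynomially many doublings suffice to exceed $\Gamma$.

Choose $n$ polynomial in the input length and $\log(1/\varepsilon)$, large enough for a union bound over the queries. With probability at least $1-\varepsilon$, a run is then completed with $\gamma\le2\Gamma$. The trees returned in that run form a collection $\mathcal T$ of polynomial size. Solving the linear program on the left of (13) gives the required design. ∎

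## D Sharpness and extensions

### D.1 Proof of Proposition 2.3

Take demand classes $d_1,d_2$ and supply classes $s_1,s_2$, with edges $d_1s_1$, $d_2s_2$ and $d_1s_2$. The arriving pair is $(d_2,s_1)$ with probability $p<1/2$, and $(d_1,s_2)$ otherwise. Put $\delta=1-2p$. NCond holds, and the three edges carry the rates $p$, $p$ and $\delta$. The classes $d_2$ and $s_1$ have cost $C$, and the other two have cost $1$.

Let $W=Q_{d_2}-Q_{s_2}=Q_{s_1}-Q_{d_1}$. An arrival changes $W$ by $\Delta(t)=\pm1$, with mean $-\delta$. A match on $d_1s_2$ raises $W$ by one, and the other matches leave it fixed. We always have

$$
c\cdot Q\ge2CW^++2W^- ,
$$

with equality when no match on $d_1s_1$ or $d_2s_2$ is possible. Put $Z_n=\Delta(1)+\dots+\Delta(n)$.

*A clairvoyant policy.* Let $R(t)=\max_{n\ge0}(Z_{t+n}-Z_t)$. This variable is geometric with mean $p/\delta$, and $R(t-1)\ge\Delta(t)+R(t)$. In each slot, make all possible matches on $d_1s_1$ and $d_2s_2$. Then match on $d_1s_2$ so that

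$$
W(t)=\max\{W(t-1)+\Delta(t),\,-R(t)\}.
$$

These last matches are feasible because they are made only while $W<0$. By induction, $W(t)=\max\{Z_t,-R(t)\}$. Since $\mathsf E[Z_t^+]\to0$, we obtain

$$
\eta^\circ\le2p/\delta\le1/\delta. \tag{14}
$$

*Proof of (i).* Put $y=\frac1{10}\ln C\ge1$ and $n=\lceil y/\delta^2\rceil$, and let $\delta\downarrow0$. Then $\delta Z_n$ converges in law to a normal variable with mean $-y$ and variance $y$. Hence $\mathsf P\{Z_n\ge2y/\delta\}$ converges to the standard normal tail at $3\sqrt y$. This tail is at least $e^{-9y}>1/C$, so the probability exceeds $1/C$ for small $\delta$.

Fix a causal policy and a time $t$. If $W(t)\le-y/\delta$, the cost at time $t$ is at least $2y/\delta$. Otherwise we use

$$
W(t+n)\ge W(t)+Z_{t+n}-Z_t ,
$$

in which the increment is independent of the history up to time $t$. With conditional probability at least $1/C$ we have $W(t+n)\ge y/\delta$. The conditional mean cost at time $t+n$ is then at least $2y/\delta$.

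Thus $\mathsf E[c\cdot Q(t)]+\mathsf E[c\cdot Q(t+n)]\ge2y/\delta$ for all $t$, and so $\eta^*\ge y/\delta$. Comparing with (14) proves (i).

*Proof of (ii).* Take $p=1/C$, so that (14) gives $\eta^\circ\le4/C$. Fix a causal policy. If $Q_{s_2}(t)\ge1$, the cost at time $t$ is at least $1$. Otherwise, with probability $1/C$, the next slot brings a unit of $d_2$ that cannot be matched, at cost $C$. Hence $\mathsf E[c\cdot Q(t)]+\mathsf E[c\cdot Q(t+1)]\ge1$, and $\eta^*\ge1/2$. ∎

### D.2 Proof of Corollary 2.4

(i) Form a bipartite graph $G'$ with a demand class $v^+$ and a supply class $v^-$ for each $v\in V$, both of cost $c_v$. Each edge $uv$ of $G$ gives the two edges $u^+v^-$ and $v^+u^-$. The graph $G'$ is connected because $G$ is connected and non-bipartite.

An arrival of class $v$ is represented by the pair $(v^+,v^-)$. Copying a positive solution of $Mf=\alpha$ to both edges gives strictly positive matching rates on $G'$. Duplicating every match of a policy for $G$ shows that $\eta^\circ(G')\le2\eta^\circ(G)$.

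Simulate the policy of Theorem 2.2 on $G'$, with matches $U'$ and queues $Q'$. Define a plan for $G$ by

$$
\widehat U_{uv}=\tfrac12\bigl(U'_{u^+v^-}+U'_{v^+u^-}\bigr),\qquad \widehat Q_v=\tfrac12\bigl(Q'_{v^+}+Q'_{v^-}\bigr)\ge0 .
$$

This plan satisfies (8). We execute it as in Section 3, finding the extreme points by linear programming. By Lemma 3.2, the cost is at most half the cost on $G'$, plus $2\ell c_{\max}$. This gives (1).

(ii) For an admissible policy, the vector $f$ constructed in Appendix A lies in $\mathcal F_R$. Appendix C uses only that the feasible rates form a rational polytope in $\mathcal F$ containing a strictly positive vector. Lemmas 3.1 and 3.4 therefore hold with $\mathcal F_R$ in place of $\mathcal F$.

In the execution rule, choose an extreme point that maximizes $w\cdot B'$. Lemmas 3.2 and 3.3 are unaffected, and

$$
\sum_{t\le N}w\cdot U(t)\ge\sum_{t\le N}w\cdot\widehat U(t)-w\cdot B(N).
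$$

Both $\mathsf E|W_a(N)|$ and $\mathsf E|B(N)|$ are bounded in $N$, by Lemmas B.1 and 3.2. Since $\sum_{t\le N}\mathsf E[I_a(t)]=\mathsf E[W_a(N)]$, it follows that $N^{-1}\sum_{t\le N}\mathsf E[\widehat U(t)]\to f$. The reward rate is thus at least $w\cdot f\ge R$, so the policy is admissible. ∎
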